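# Sandpile monoids and weighted Leavitt path algebras: a proof by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrams and Hazrat proved that a sandpile monoid, modulo its units, is the monoid of finitely generated projective modules over a weighted Leavitt path algebra. Their proof rests on Bergman's theory of coproducts of rings and on a confluence lemma. We prove the full theorem using neither. The projective modules are classified by intersecting chains of finite-dimensional vector spaces, as in the proof of the Jordan–Hölder theorem.

## 1. The theorem and its history

Throughout, $k$ is a field, monoids are commutative, and modules are right modules. Graphs are finite and directed, with source and range maps $s,r$. Loops and multiple edges are allowed. For a ring $L$, we write $\mathcal V(L)$ for the monoid of isomorphism classes of finitely generated projective modules, and $K_0(L)$ for its group completion.

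**Weighted graphs.** Let $F$ be a graph with an integer weight $w(v)\ge1$ at each non-sink vertex $v$. The *weighted Leavitt path algebra* $L_k(F,w)$ is generated by orthogonal idempotents $v\in F^0$ with sum $1$, and by elements
$$e_i=s(e)\,e_i\,r(e),\qquad e_i^*=r(e)\,e_i^*\,s(e)\qquad(e\in F^1,\ 1\le i\le w(s(e))).$$
At each non-sink $v$, for $1\le i,j\le w(v)$ and $e,f\in s^{-1}(v)$, one imposes the relations
$$\sum_{g\in s^{-1}(v)}g_ig_j^*=\delta_{ij}v,\qquad \sum_{l=1}^{w(v)}e_l^*f_l=\delta_{ef}\,r(e).\tag{1}$$
The empty graph gives the zero ring. The monoid $M_{(F,w)}$ has generators $F^0$ and relations
$$w(v)\,v=\sum_{e\in s^{-1}(v)}r(e)\qquad(v\text{ not a sink}).\tag{2}$$

**Sandpiles.** A *sandpile graph* $E$ has a unique sink $\sigma$, which is reachable from every vertex. Put $d(v)=|s^{-1}(v)|$. The *sandpile monoid* $\operatorname{SP}(E)$ has generators $E^0$ and relations
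$$\sigma=0,\qquad d(v)\,v=\sum_{e\in s^{-1}(v)}r(e)\qquad(v\ne\sigma).\tag{3}$$
Its smallest nonempty ideal is the *sandpile group* $\mathcal G(E)$. A monoid is *conical* if its only unit is $0$. The quotient of a monoid by a submonoid $H$ identifies $a$ and $b$ when $a+h=b+h'$ for some $h,h'\in H$.

Let $S$ be the set of vertices from which no cycle can be reached. The graph $E/S$ is obtained by deleting $S$ and all edges ending in $S$. It carries the weights $w_r(v)=d(v)$, where the out-degree is computed in $E$.

**Theorem A** (Abrams–Hazrat [1, Theorem 6.1]). *Let $E$ be a sandpile graph, let $Z$ be the group of units of $\operatorname{SP}(E)$, and let $L=L_k(E/S,w_r)$.*

1. *$\operatorname{SP}(E)/Z\cong\mathcal V(L)$.*
2. *$\operatorname{SP}(E)$ is conical if and only if every non-sink vertex of $S$ emits exactly one edge.*
3. *In that case $\operatorname{SP}(E)\cong\mathcal V(L)$ and $\mathcal G(E)\cong K_0(L)$.*

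The difficulty lies in the following statement.

**Theorem B.** *For any $(F,w)$ as above, with $L=L_k(F,w)$, the assignment $v\mapsto[vL]$ defines an isomorphism $M_{(F,w)}\to\mathcal V(L)$.*

### Previous proofs

Theorem B is due to Ara, Moreno and Pardo [3, Theorem 3.5] when all weights are $1$, and to Hazrat [9, Theorem 5.21] for vertex weights. Preusser [12] treated arbitrary edge weights.

These proofs, and the one in [1], invoke Bergman's theorem [6, Theorem 5.2]. It says that universally adjoining an isomorphism between two nonzero finitely generated projective modules over a $k$-algebra imposes exactly the corresponding relation on $\mathcal V$. That theorem contains the difficulty, and it depends on the structure theory of modules over coproducts of rings developed in [5]. The recent graded versions [7, 10] also use Bergman's machinery. For the Leavitt algebras $L_k(1,n)$ there is an approach through localization of free algebras [2]. I know of no earlier proof of Theorem B for general weights that is independent of Bergman's theory.

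Part 2 of Theorem A already appears in [4, Proposition 5.7]. In [1], both this part and the computation of $Z$ are deduced from a confluence lemma.

### What is new

The statements are known. The contribution is a short proof of them that relies on none of the cited results.

- Bergman's theory is replaced by four lemmas of linear algebra. No coproducts, localizations, or normal forms in $L$ are needed.
- One operation, intersecting a chain with a subspace, gives both surjectivity and injectivity in Theorem B.
- The passage to Theorem A uses neither confluence nor uniqueness of stabilization.

Several ideas have classical models. Our expansions are linear analogues of Higman's expansions of bases [11]. Lemma 2 is the familiar free completion of a partial algebraic structure. Finding free generators of a submodule directly is in the spirit of Lewin [13]. The grid of intersections comes from Schreier's refinement theorem. The homomorphism used for part 2 is a toppling invariant in the sense of [8], and the arguments for part 3 are standard (compare [1, Lemma 2.5]).

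## 2. Proof of Theorem B

Write $L=L_k(F,w)$ and $M=M_{(F,w)}$. Let $\mathbb NF^0$ be the free commutative monoid on $F^0$. For $a=\sum a_vv\in\mathbb NF^0$, put
$$P(a)=\bigoplus_v(vL)^{a_v}.$$
By (1), left multiplication by the matrices $(e_i)_{i,e}$ and $(e_i^*)_{e,i}$ gives mutually inverse maps between $\bigoplus_{e\in s^{-1}(v)}r(e)L$ and $(vL)^{w(v)}$. Hence $a\mapsto[P(a)]$ induces a homomorphism $M\to\mathcal V(L)$. We show that it is bijective.

### Modules, links and steps

By the presentation of $L$, an $L$-module is the same thing as a vector space $N=\bigoplus_{v\in F^0}N_v$ equipped with a linear bijection
$$\varphi_v:\ N_v^{\,w(v)}\longrightarrow\prod_{e\in s^{-1}(v)}N_{r(e)}$$
for each non-sink $v$. Here $N_v=Nv$, and
$$\varphi_v\big((x_i)_i\big)=\Big(\sum_i x_ie_i\Big)_e,\qquad \varphi_v^{-1}\big((y_e)_e\big)=\Big(\sum_e y_ee_i^*\Big)_i .$$
Relations (1) say exactly that these two maps are mutually inverse.

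We say that the elements of $N_v$ have *colour* $v$. Subspaces of modules are always graded, that is, $U=\bigoplus_v U_v$ with $U_v\subseteq N_v$. Their bases consist of coloured vectors, and linear maps between them preserve colours. For a finite-dimensional graded space $U$, put
$$|U|=\sum_v(\dim U_v)\,v\in\mathbb NF^0 .$$

A *link at $v$* is a pair $(x,\varphi_v(x))$. The two nonempty tuples $x$ and $\varphi_v(x)$ are its *sides*. Their lists of colours add up to the two sides of relation (2). A linear map between modules is a homomorphism if and only if it sends links to links.

For a subspace $U$, let $D_v(U)$ be the vector space of links at $v$ that lie in $U$, meaning that all their entries do. Put $D(U)=\bigoplus_vD_v(U)$. Clearly
$$D(U\cap W)=D(U)\cap D(W).\tag{4}$$

**Definition.** Let $U\subseteq U'$ be finite-dimensional subspaces of a module. A link is *new* if it lies in $U'$ but not in $U$. The inclusion $U\subseteq U'$ is a *step* if

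- $\dim D(U')/D(U)\le1$, and
- every new link has one side lying in $U$, while its other side is a basis of $U'$ modulo $U$.

A step with no new link is *free*, and its *cost* is $|U'/U|$. A step with a new link is an *expansion*, and its cost is $0$. A *chain* for a module $N$ is a sequence of steps $0=U_0\subseteq U_1\subseteq\cdots$ with union $N$. Equalities are allowed.

When $\dim D(U')/D(U)=1$, all new links are at the same vertex and are nonzero multiples of one another modulo $D(U)$. It is then enough to check the second condition for one new link.

### Four lemmas

**Lemma 1.** *Suppose $N$ has a chain. For each free step $U_n\subseteq U_{n+1}$ choose a basis of $U_{n+1}$ modulo $U_n$, and let $X$ be the union of these bases. Writing $v_x$ for the colour of $x$, we have an isomorphism*
$$\bigoplus_{x\in X}v_xL\longrightarrow N,\qquad (l_x)_x\longmapsto\sum_x xl_x .$$

*Proof.* Since $\operatorname{Hom}_L(vL,T)\cong T_v$, it suffices to show that every colour-preserving map $f$ from $X$ to a module $T$ extends uniquely to a homomorphism $N\to T$. Suppose $f$ has been defined on $U_n$ so that it is linear and preserves links.

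If the next step is free, the prescribed values on $X$ give a unique linear extension to $U_{n+1}$, and there are no new links to check.

If it is an expansion, take a new link at $v$, say with side $x$ in $U_n$ and other side $y$. Preserving this link means that $f(y)=\varphi_v^{\pm1}(f(x))$, where the sign depends on which side $x$ is. Since $y$ is a basis modulo $U_n$, this defines a unique linear extension. It preserves all links in $U_{n+1}$, because the chosen link spans $D(U_{n+1})$ modulo $D(U_n)$. ∎

**Lemma 2.** *The module $P(a)$ has a chain whose first step is free of cost $a$ and whose other steps cost $0$.*

*Proof.* We build a module together with such a chain. Lemma 1 then identifies the module with $P(a)$.

At stage $n$ we have a finite-dimensional graded space $U_n$. For each non-sink $v$ we also have a linear bijection $\varphi_v$ from a subspace of $(U_n)_v^{\,w(v)}$ onto a subspace of $\prod_{e\in s^{-1}(v)}(U_n)_{r(e)}$. Start with $|U_1|=a$ and all these subspaces zero.

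If a tuple $x\in (U_n)_v^{\,w(v)}$ is outside the domain of $\varphi_v$, we may make the following move. Form $U_{n+1}$ by adjoining new basis vectors $y=(y_e)_{e\in s^{-1}(v)}$, with $y_e$ of colour $r(e)$, and extend $\varphi_v$ linearly by $x\mapsto y$. The extension is injective because $y$ does not lie in $U_n$. Symmetrically, a tuple outside the image of $\varphi_v$ may be given a preimage consisting of $w(v)$ new basis vectors of colour $v$.

Finitely many moves make all the maps $\varphi_v^{\pm1}$ defined on all appropriate tuples from $U_1$. Do the same for the stage so reached, and continue in this way, keeping the sequence constant if no move is possible. On $N=\bigcup U_n$ each $\varphi_v$ is an everywhere defined bijection, so $N$ is a module.

Any link created by the move from $U_n$ to $U_{n+1}$ is a nonzero multiple of the adjoined link plus an old link. It therefore does not lie in $U_n$, or in any earlier stage. So the links of $N$ lying in $U_n$ are exactly those present at stage $n$. Hence $0\subseteq U_1$ is a free step, and every move is an expansion. ∎

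**Lemma 3.** *If $U\subseteq U'$ is a step and $W$ is any subspace, then $U\cap W\subseteq U'\cap W$ is a step. If the latter is an expansion, then so is the former, and their quotient spaces are isomorphic.*

*Proof.* The natural maps
$$\frac{U'\cap W}{U\cap W}\longrightarrow\frac{U'}{U},\qquad \frac{D(U'\cap W)}{D(U\cap W)}\longrightarrow\frac{D(U')}{D(U)}$$
are injective, the second by (4). This gives the dimension condition.

A link that is new for $U\cap W\subseteq U'\cap W$ is also new for $U\subseteq U'$. One of its sides therefore lies in $U$, hence in $U\cap W$. The other side lies in $U'\cap W$ and gives a basis of $U'/U$. So the first injection is an isomorphism, and this side is a basis of $U'\cap W$ modulo $U\cap W$. ∎

**Lemma 4.** *Suppose that $A=B\cap C$ and that all four inclusions in*
$$A\subseteq B\subseteq T,\qquad A\subseteq C\subseteq T$$
*are steps. Then the two routes from $A$ to $T$ have the same total cost in $M$.*

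*Proof.* Both routes contain the same number of expansions, namely $\dim D(T)/D(A)$.

Suppose $A\subseteq B$ is an expansion. It is the intersection of $C\subseteq T$ with $B$. By Lemma 3, $C\subseteq T$ is an expansion and $|B/A|=|T/C|$. The two remaining steps are then of the same kind and satisfy $|T/B|=|C/A|$, so the costs agree. The case where $A\subseteq C$ is an expansion is symmetric. If all four steps are free, both routes cost $|T/A|$.

In the remaining case, $A\subseteq B$ and $A\subseteq C$ are free and the other two steps are expansions. The costs are $|B/A|$ and $|C/A|$. Since $D(B)=D(A)=D(C)$, some link is new for both $B\subseteq T$ and $C\subseteq T$. Let $x$ be the side of this link that is a basis of $T$ modulo $C$. The other side $y$ lies in $C$.

If $x$ is also a basis of $T$ modulo $B$, then $|B|=|C|$ and we are done. Otherwise $x$ lies in $B$, and $y$ is a basis of $T$ modulo $B$. As $B/A$ embeds in $T/C$, the tuple $x$ is a basis of $B$ modulo $A$. Likewise $y$ is a basis of $C$ modulo $A$. Thus $|B/A|$ and $|C/A|$ are the two sides of a relation (2), and so are equal in $M$. ∎

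### Surjectivity

A finitely generated projective module $Q$ is a submodule of some $L^n=P(n\sum_v v)$. By Lemma 2, $L^n$ has a chain. By Lemma 3, intersecting it with $Q$ gives a chain for $Q$. By Lemma 1, $Q\cong\bigoplus_{x\in X}v_xL$ with every summand nonzero. Since $Q$ is finitely generated, $X$ is finite. So $Q\cong P(a)$ for some $a$.

### Injectivity

Suppose $N\cong P(a)\cong P(b)$. Lemma 2 gives chains $(A_i)$ and $(B_j)$ for $N$ whose first steps cost $a$ and $b$ respectively, and whose other steps cost $0$. Choose $q\ge1$ with $A_1\subseteq B_q$, and then $p\ge1$ with $B_q\subseteq A_p$. Consider the grid of subspaces
$$A_i\cap B_j\qquad(0\le i\le p,\ \ 0\le j\le q).$$
By Lemma 3 every edge of the grid is a step, and Lemma 4 applies to every unit square. Moving across one square at a time, we see that all increasing lattice paths from $(0,0)$ to $(p,q)$ have the same total cost in $M$.

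Apart from repeated zero spaces, the path through $(p,0)$ is $B_0\subseteq\cdots\subseteq B_q$, which costs $b$. The path through $(0,q)$ is
$$0\subseteq A_1=A_1\cap B_q\subseteq\cdots\subseteq A_p\cap B_q=B_q.\tag{5}$$
Its first step costs $a$. Continuing (5) by $B_{q+1},B_{q+2},\dots$ gives a chain for $N$. By Lemma 1, $N=A_1L\oplus N'$, where $N'$ is generated by the bases chosen at the free steps after the first. But Lemma 1 applied to $(A_i)$ gives $A_1L=N$. Those bases are therefore empty, and (5) costs exactly $a$.

Hence $a=b$ in $M$. This proves Theorem B. ∎

## 3. Proof of Theorem A

**Part 1.** Every edge starting in $S$ ends in $S$, and every vertex outside $S$ emits an edge ending outside $S$. Let $H$ be the submonoid of $\operatorname{SP}(E)$ generated by $S$. Passing to $\operatorname{SP}(E)/H$ amounts to adding the relations $v=0$, for $v\in S$, to (3). The relations at vertices of $S$ then become trivial, and the others become the relations (2) for $(E/S,w_r)$. By Theorem B,
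$$\operatorname{SP}(E)/H\cong M_{(E/S,w_r)}\cong\mathcal V(L).$$

It remains to show that $H=Z$. Every $v\in S$ is a unit, by induction on the length of the longest path starting at $v$. Indeed $\sigma=0$, and for $v\neq\sigma$ relation (3) expresses $d(v)v$ as a sum of units. So $H\subseteq Z$.

Conversely, both sides of each relation (2) are nonempty, so no nonempty sum of generators is zero in $M_{(E/S,w_r)}$. A sum of vertices that is zero in $\operatorname{SP}(E)$ therefore involves only vertices of $S$. So $Z\subseteq H$.

**Part 2.** Since $Z=H$, the monoid $\operatorname{SP}(E)$ is conical if and only if every vertex of $S$ is zero in it. If all non-sink vertices of $S$ emit exactly one edge, then each equals its successor, and hence equals $\sigma=0$.

Suppose instead that some $t\in S$ has $d(t)\ge2$. Consider the random walk that chooses outgoing edges uniformly and stops at $\sigma$. Let $h(v)$ be the probability that the walk started at $v$ visits $t$. Then $h(t)=1$ and $h(\sigma)=0$, and conditioning on the first edge gives
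$$d(v)h(v)=\sum_{e\in s^{-1}(v)}h(r(e))\qquad(v\ne t,\sigma).$$
At $v=t$ the left side is $d(t)$. The right side is $0$, because $t$ lies on no cycle. Thus $h$ respects all the relations (3) modulo $d(t)$, and defines a homomorphism $\operatorname{SP}(E)\to\mathbb R/d(t)\mathbb Z$. This sends $t$ to $1\ne0$. So $t$ is a nonzero unit, and $\operatorname{SP}(E)$ is not conical.

**Part 3.** If $Z=0$, part 1 gives $\operatorname{SP}(E)\cong\mathcal V(L)$. It remains to check that the smallest ideal of $\operatorname{SP}(E)$ exists and is its group completion.

First, $\operatorname{SP}(E)$ is finite. Regard a sum of vertices as a distribution of grains. *Topple* a vertex $v\ne\sigma$ holding at least $d(v)$ grains by replacing $d(v)v$ with $\sum_{e\in s^{-1}(v)}r(e)$. Keep the grains that reach $\sigma$, so that the total number is constant. If a vertex toppled infinitely often, each of its out-neighbours would receive grains infinitely often, and so would also have to topple infinitely often. Following a path to $\sigma$, which never topples, gives a contradiction. Hence toppling terminates, and every element of $\operatorname{SP}(E)$ has a representative $\sum_{v\ne\sigma}a_vv$ with $0\le a_v<d(v)$.

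There is therefore a minimal nonempty ideal $I$. It is contained in every nonempty ideal $J$, since $\emptyset\ne I+J\subseteq I\cap J$. So $I=\mathcal G(E)$. Minimality gives $x+I=I$ for all $x\in I$, so $I$ is a group. Let $z$ be its identity. Then $m\mapsto m+z$ is a surjective homomorphism $\operatorname{SP}(E)\to I$. Every homomorphism from $\operatorname{SP}(E)$ to a group kills the idempotent $z$, and so factors uniquely through this map. Thus $I$ is the group completion of $\operatorname{SP}(E)\cong\mathcal V(L)$, that is, $\mathcal G(E)\cong K_0(L)$. ∎
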